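\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\osc}{\mathsf{o}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\mk}[1]{\mathsf{mk}_{#1}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dpr}{\mathsf{\Lambda}^{\ast}}
\newcommand{\qpr}{\mathsf{\Lambda}}
\newcommand{\spr}{\mathsf{\Sigma}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

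\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Compactness and Matrix Approximations\\ for the Gromov-Hausdorff Propinquities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the completeness theorem for the dual Gromov-Hausdorff propinquity to the full analogue of Gromov's compactness theorem: a class of Leibniz quantum compact metric spaces has compact closure if and only if its state spaces have uniformly bounded diameters and covering numbers. No approximation property is assumed. We also prove that the quantum propinquity is Lipschitz equivalent to the dual propinquity, hence complete, and that both induce the topology of Li's C*-algebraic distance. Finally, a space whose Lip-norm is a supremum of bounded Leibniz seminorms, as happens for spectral triples, is a limit of matrix algebras with Leibniz Lip-norms exactly when its C*-algebra is MF.

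\medskip
\noindent\textsc{R\'esum\'e:} Nous d\'emontrons le th\'eor\`eme de compacit\'e de Gromov pour la proximit\'e duale, sans hypoth\`ese d'approximation. Nous montrons aussi que la proximit\'e quantique est compl\`ete, et nous relions l'approximation matricielle \`a la propri\'et\'e MF.
\end{abstract}

\section{Introduction}

In the noncommutative metric geometry of Connes \cite{Connes89} and Rieffel \cite{Rieffel98,Rieffel04}, a metric is encoded by a seminorm, called a Lip-norm, which plays the role of the Lipschitz constant. Rieffel's quantum Gromov-Hausdorff distance $\dist_q$ compares such objects through their state spaces. It is complete and separable, and it has a version of Gromov's compactness theorem \cite{Gromov81,Rieffel04}, but it does not determine the product of a C*-algebra. Kerr \cite{Kerr03} and Li \cite{Li03} defined distances which do, using matrix states and the graph of the multiplication respectively.

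Latr\'emoli\`ere's quantum propinquity \cite{LatQ} and dual propinquity \cite{LatD} meet a further demand, which goes back to Rieffel's proximity \cite{Rieffel10}: every auxiliary space used to compare two C*-algebras must itself be a C*-algebra whose Lip-norm satisfies the Leibniz inequality. The central result of \cite{LatD} is that the dual propinquity is complete.

The Leibniz inequality is easily destroyed by quotients and perturbations, and this has left basic questions open. The compactness theorem of \cite{LatC} applies only within the closure of the finite dimensional spaces. That closure is itself poorly understood. It is shown in \cite{LatC} that nuclear quasidiagonal spaces have finite dimensional approximations once the Leibniz inequality is relaxed, and whether the relaxation is needed is left open there. The completeness of the quantum propinquity is left open in \cite[Section 6]{LatD}. The comparisons with the distances of Li and Kerr are raised in \cite[Introduction]{LatQ} and \cite[Section 5]{LatD}.

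Our main result, Theorem (\ref{compact-thm}), is Gromov's compactness theorem for the dual propinquity with no additional hypothesis. A class has compact closure if and only if its state spaces satisfy Gromov's classical criterion. So a sequence which is merely Cauchy for $\dist_q$ has a subsequence converging for the dual propinquity, and the convergence can be witnessed by Lip-norms on direct sums. Completeness and separability follow. The theorem holds for the Leibniz class, and for every quasi-Leibniz class defined by a continuous function.

We then show that the quantum propinquity is Lipschitz equivalent to the dual one, and hence complete (Theorem (\ref{bridge-thm})). Their topology is that of Li's distance, and is strictly coarser than that of Kerr's complete distance (Theorem (\ref{Li-thm}) and Example (\ref{free-ex})). Last, Theorem (\ref{MF-thm}) identifies the limits of matrix algebras as the spaces with MF algebras, with no loss in the Leibniz constants. For constants near those of the exact Leibniz inequality, this last theorem needs a regularity assumption on the Lip-norm. The assumption holds for metric spaces, group actions and spectral triples, but we have not been able to remove it.

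Some of our ingredients have clear precedents. Li proved a compactness theorem for his distance under a generalized Leibniz rule \cite[Section 4]{Li03}, and our limit space is a form of the Lip-ultraproduct of Guido and Isola \cite{GI06}. Kerr and Li proved that the MF property characterizes matrix approximability for Li's distance, with no Leibniz condition on the approximants \cite[Section 5]{KL09}. What we add is a way to pass from an approximate Leibniz inequality to an exact one. The distance to the scalars satisfies the Leibniz inequality with room to spare, so adding a small multiple of it to a seminorm absorbs small errors.

After fixing our framework, we use this observation to build tunnels. We then prove the compactness theorem, compare the various metrics, and end with matrix approximations.

\section{Quasi-Leibniz Quantum Compact Metric Spaces}

We collect here the definitions from \cite{LatD,LatC} which we need.

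\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\St(\A)$ for its state space. The symbol $\diamond$ stands for either of the products $a\circ b=\frac12(ab+ba)$ and $\{a,b\}=\frac1{2i}(ab-ba)$. Conditions involving $\diamond$ are required for both.

For $a\in\sa{\A}$, we set:
\[
\tp(a)=\max_{\varphi\in\St(\A)}\varphi(a)\quad\text{and}\quad \osc(a)=\min_{t\in\R}\|a-t1\|=\tfrac12\big(\tp(a)+\tp(-a)\big).
\]
We call $a$ \emph{centered} when $\|a\|=\osc(a)$. Every $a\in\sa{\A}$ can be written $x+s1$ with $x$ centered and $s\in\R$, and then $\|a\|=\|x\|+|s|$.
\end{notation}

Let $\Lip$ be a seminorm on a dense subspace of $\sa{\A}$, with kernel $\R1$, extended by $\infty$ off its domain. It is a \emph{Lip-norm} when
\[
\mk{\Lip}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}
\]
metrizes the weak* topology of $\St(\A)$. The \emph{radius} of $\Lip$ is $\sup\{\osc(a):\Lip(a)\leq1\}$, which is half the diameter of $\St(\A)$. For $t>0$ we set:
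\[
K_\Lip(t)=\{a\in\sa{\A}:\Lip(a)\leq1,\ \|a\|\leq t\}.
\]
By Rieffel's criterion \cite[Theorem 1.9]{Rieffel98}, $\Lip$ is a Lip-norm if and only if its radius is finite and $K_\Lip(t)$ is totally bounded for one, hence every, $t>0$.

Throughout, $F:[0,\infty)^4\to[0,\infty)$ is continuous, nondecreasing in each variable, and satisfies $F(x,y,l,m)\geq xm+yl$.

\begin{definition}
A seminorm $\Lip$ on a Jordan-Lie subalgebra of $\sa{\A}$ is \emph{$F$-quasi-Leibniz} when, for all $a,b$ in its domain:
\[
\Lip(a\diamond b)\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b)).
\]
An \emph{$F$-space} $(\A,\Lip)$ is a unital C*-algebra with a lower semi-continuous $F$-quasi-Leibniz Lip-norm. When $F(x,y,l,m)=C(xm+yl)+Dlm$ with $C\geq1$ and $D\geq0$, we write $(C,D)$ for $F$. The word \emph{Leibniz} refers to the case $(1,0)$.
\end{definition}

The $(1,0)$-spaces are the Leibniz quantum compact metric spaces of \cite{LatD}. In any $F$-space, the sets $K_\Lip(t)$ are compact and $\A$ is separable. We identify two $F$-spaces when some *-isomorphism carries one Lip-norm to the other.

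\begin{definition}
An \emph{$F$-tunnel} between $F$-spaces $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ is an $F$-space $(\D,\Lip)$ with unital *-epimorphisms $\pi_\A$, $\pi_\B$ onto $\A$, $\B$, for which the quotients of $\Lip$ are $\Lip_\A$, $\Lip_\B$. Put $S_\A=\pi_\A^\ast\St(\A)$ and $S_\B=\pi_\B^\ast\St(\B)$. The \emph{reach} and the \emph{depth} of the tunnel are the Hausdorff distances
\[
\Haus_{\mk{\Lip}}(S_\A,S_\B)\quad\text{and}\quad\Haus_{\mk{\Lip}}\big(\St(\D),\overline{\mathrm{co}}(S_\A\cup S_\B)\big),
\]
and its \emph{length} is the larger of the two. The \emph{dual propinquity} $\dpr_F$ between two $F$-spaces is the infimum of the total lengths of finite chains of $F$-tunnels joining them.
\end{definition}

The dual propinquity is a metric which dominates $\dist_q$ \cite{LatD,LatC}, and $\dist_q$ dominates the Gromov-Hausdorff distance between state spaces. The variant used in \cite{LatT,LatC}, based on the extent of a tunnel, lies between $\dpr_F$ and $2\dpr_F$.

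\begin{notation}
We write $\spr_F$ for the infimum of the lengths of single $F$-tunnels with $\D=\A\oplus\B$ and the coordinate maps as epimorphisms. Such tunnels have depth zero. We have $\dpr_F\leq\spr_F$. We do not use any triangle inequality for $\spr_F$.
\end{notation}

\section{Construction of Tunnels}

In the next two lemmas, $\D$ is a unital C*-algebra, $V$ is a Jordan-Lie subalgebra of $\sa{\D}$ containing $1$, and $C\geq1$, $D\geq0$. We first note that quasi-Leibniz inequalities can be tested on centered elements.

\begin{lemma}\label{center-lemma}
Let $\sH\leq\Lip$ be seminorms on $V$ such that $\Lip$ has kernel $\R1$. Assume that $\sH(x\diamond y)\leq C(\|x\|+\|y\|)+D$ for all centered $x,y\in V$ with $\Lip(x),\Lip(y)\leq1$. Then for all $a,b\in V$:
\begin{equation}\label{CD-eq}
\sH(a\diamond b)\leq C\big(\|a\|\Lip(b)+\|b\|\Lip(a)\big)+D\,\Lip(a)\Lip(b).
\end{equation}
\end{lemma}

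\begin{proof}
The only centered element in the kernel of $\Lip$ is $0$, so (\ref{CD-eq}) holds for centered elements by homogeneity. Write $a=x+s1$ and $b=y+t1$ with $x,y$ centered. Then $a\circ b=x\circ y+sy+tx+st1$ and $\{a,b\}=\{x,y\}$. Hence:
\[
\sH(a\diamond b)\leq\sH(x\diamond y)+|s|\Lip(b)+|t|\Lip(a).
\]
We conclude since $\|a\|=\|x\|+|s|$, $\|b\|=\|y\|+|t|$ and $C\geq1$.
\end{proof}

The following lemma underlies both the compactness theorem and the approximation theorem.

\begin{lemma}\label{absorb-lemma}
Let $c,\kappa>0$. Let $\sM$ and $\sN$ be seminorms on $V$ with $\sM(1)=0$ and $\sN\leq c\,\osc$. Set $\sH=\sN+\kappa\,\osc$ and $\Lip=\max\{\sM,\sH\}$. Assume that for all centered $x,y\in V$ with $\Lip(x),\Lip(y)\leq1$:
\begin{equation}\label{defect-eq}
\sN(x\diamond y)\leq C\big(\|x\|\sN(y)+\|y\|\sN(x)\big)+D+\frac{\kappa}{(c+\kappa)^2}.
\end{equation}
Then Inequality (\ref{CD-eq}) holds for all $a,b\in V$.
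\end{lemma}

\begin{proof}
The kernel of $\Lip$ is $\R1$. Let $x,y$ be as stated, and put $r=\|x\|=\osc(x)$ and $r'=\|y\|=\osc(y)$. Note that $\osc(x\diamond y)\leq rr'$. If $\min\{r,r'\}\leq(c+\kappa)^{-1}$, then:
\[
\sH(x\diamond y)\leq(c+\kappa)rr'\leq r+r'.
\]
Otherwise, the last term of (\ref{defect-eq}) is at most $\kappa rr'$. Since $\sN(x)\leq1-\kappa r$ and $\sN(y)\leq1-\kappa r'$, we get:
\[
\sH(x\diamond y)\leq C(r+r'-2\kappa rr')+D+\kappa rr'+\kappa rr'\leq C(r+r')+D.
\]
Lemma (\ref{center-lemma}) now applies.
\end{proof}

We can now build tunnels from seminorms which are only approximately compatible with the products. As in \cite[Section 5]{Rieffel04}, the Lip-norm on the direct sum is the maximum of the two given Lip-norms and a coupling term.

\begin{proposition}\label{tunnel-prop}
Let $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ be $F$-spaces of radii at most $R$, and let $0<\varepsilon\leq2R$. Let $\sN$ be a seminorm on $\sa{\A\oplus\B}$ with $\sN(1,1)=0$ and $\sN(a,b)\leq\|a\|+\|b\|$. Put $W=K_{\Lip_\A}(2R)\times K_{\Lip_\B}(2R)$, and assume that:
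\begin{enumerate}
\item $|\tp(a)-\tp(b)|\leq\sN(a,b)+\varepsilon$ for all $(a,b)\in W$;
\item for each $a\in K_{\Lip_\A}(R)$ there is $b\in K_{\Lip_\B}(R)$ with $\sN(a,b)\leq\varepsilon/2$, and for each $b\in K_{\Lip_\B}(R)$ there is such an $a\in K_{\Lip_\A}(R)$;
\item $\sN(d\diamond d')\leq\|d\|\sN(d')+\|d'\|\sN(d)+\varepsilon^3/(18R)$ for all $d,d'\in W$.
\end{enumerate}
Then $\spr_F((\A,\Lip_\A),(\B,\Lip_\B))\leq2\varepsilon$.
\end{proposition}

\begin{proof}
For $d=(a,b)\in\sa{\A\oplus\B}$, set:
\[
\sM(d)=\max\{\Lip_\A(a),\Lip_\B(b)\},\qquad \sH(d)=\frac{\sN(d)}{\varepsilon}+\frac{\osc(d)}{2R},\qquad \Lip=\max\{\sM,\sH\}.
\]
Since $\sH$ is norm continuous, $\Lip$ is lower semi-continuous and has the same domain as $\sM$. Its kernel is $\R1$, its radius is at most $2R$, and $K_\Lip(2R)$ lies in the compact set $W$. So $\Lip$ is a Lip-norm, and every centered $d$ with $\Lip(d)\leq1$ is in $W$.

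We have $\sN\leq2\,\osc$. Take $c=2/\varepsilon$ and $\kappa=1/(2R)\leq1/\varepsilon$, so that $\kappa/(c+\kappa)^2\geq\varepsilon^2/(18R)$. By (3), Lemma (\ref{absorb-lemma}) applies to $\sM$ and $\sN/\varepsilon$ with $(C,D)=(1,0)$. It gives
\[
\sH(d\diamond d')\leq\|d\|\Lip(d')+\|d'\|\Lip(d)
\]
on the domain of $\Lip$. As $\sM$ is $F$-quasi-Leibniz, our assumptions on $F$ show that $\Lip$ is too.

If $(a,b)$ is a pair as in (2), then $\sH(a,b)\leq\frac12+\frac12$, so $\Lip(a,b)\leq1$. Adding scalars, we see that the coordinate maps send the unit ball of $\Lip$ onto the unit balls of $\Lip_\A$ and $\Lip_\B$. Thus we have an $F$-tunnel.

It remains to bound its reach. If $\Lip(a,b)\leq1$, then (1), applied to the centered part of $(a,b)$, gives $|\tp(a)-\tp(b)|\leq2\varepsilon$. Fix $\varphi\in\St(\A)$. The expression $\varphi(a)-\psi(b)$ is affine and continuous in each of $(a,b)$ and $\psi$, and $\St(\B)$ is compact and convex. By the minimax theorem \cite{Sion58}:
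\[
\min_{\psi\in\St(\B)}\ \sup_{\Lip(a,b)\leq1}\big(\varphi(a)-\psi(b)\big)=\sup_{\Lip(a,b)\leq1}\big(\varphi(a)-\tp(b)\big)\leq2\varepsilon.
\]
The unit ball of $\Lip$ is symmetric, so the left side is the distance from $\varphi$ to $\St(\B)$ for $\mk{\Lip}$. Exchanging $\A$ and $\B$ completes the proof.
\end{proof}

\begin{corollary}\label{same-cor}
Let $(\A,\Lip)$ and $(\A,\Lip')$ be $F$-spaces of radii at most $R$, and let $0<\delta\leq R$. If $K_\Lip(R)$ and $K_{\Lip'}(R)$ are at Hausdorff distance at most $\delta$ in norm, then $\spr_F((\A,\Lip),(\A,\Lip'))\leq4\delta$.
\end{corollary}

\begin{proof}
Apply Proposition (\ref{tunnel-prop}) with $\sN(a,b)=\|a-b\|$ and $\varepsilon=2\delta$.
\end{proof}

\section{Compactness}

We construct a candidate limit inside an ultraproduct, and then join it to the terms of the sequence with Proposition (\ref{tunnel-prop}).

\begin{notation}\label{ultra-notation}
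Let $\U$ be a free ultrafilter on $\N$. A statement holds for \emph{almost all} $n$ when it holds on a set in $\U$. Given unital C*-algebras $\A_n$, let $\Q$ be their ultraproduct. The class of a bounded sequence $(a_n)$ is written $[a_n]$, and its norm is $\lim_\U\|a_n\|$. The functions $\tp$ and $\osc$ also commute with $\lim_\U$, since $\tp(a)=\|a+t1\|-t$ for $t\geq\|a\|$. For uniformly bounded nonempty sets $X_n\subseteq\A_n$, we put $[X_n]=\{[x_n]:x_n\in X_n\}$.

Let $E\subseteq\sa{\Q}$ be a finite dimensional subspace containing $1$. A \emph{lift} of $E$ is a uniformly bounded sequence of linear maps $T_n:E\to\sa{\A_n}$ with $T_n1=1$ and $[T_ne]=e$ for all $e\in E$. One obtains a lift by lifting a basis. We extend $T_n$ complex linearly to $E+iE$.
\end{notation}

We need two standard facts about ultraproducts.

\begin{lemma}\label{diagonal-lemma}
Let $X_n$ be nonempty sets and let $\alpha\in\R$. For each $k\geq1$, let $h_{k,n}:X_n\to\R$ be functions bounded uniformly in $n$, and put $h_k(x)=\lim_\U h_{k,n}(x_n)$ for $x\in\prod_nX_n$. Assume that for each $m\geq1$ there is $x^m$ with $h_k(x^m)>\alpha-\frac1m$ for all $k\leq m$. Then there is $x$ with $h_k(x)\geq\alpha$ for all $k$.

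In particular, the sets $[X_n]$ of Notation (\ref{ultra-notation}) are closed.
\end{lemma}

\begin{proof}
The set $U_m$ of all $n\geq m$ with $h_{k,n}(x^m_n)>\alpha-\frac1m$ for every $k\leq m$ belongs to $\U$. Let $m(n)$ be the largest $m$ with $n\in U_m$, or $1$ if there is none. Then $m(n)\to\infty$ along $\U$, and we may take $x_n=x_n^{m(n)}$. For the last assertion, given $[a_n]$ in the closure of $[X_n]$, take $h_{k,n}(x)=-\|x-a_n\|$ and $\alpha=0$.
\end{proof}

\begin{lemma}\label{lift-lemma}
Let $(T_n)$ be a lift of $E$, and let $E'$ be $E$ or $E+iE$.
\begin{enumerate}
\item If $\theta>0$, then for almost all $n$ we have $\big|\|T_ne\|-\|e\|\big|\leq\theta\|e\|$ for all $e\in E'$.
\item If $p:E'\to[0,\infty)$ is continuous, $c>0$ and $b=[b_n]\in\Q$, then:
\[
\lim_\U\ \inf_{e\in E'}\big(p(e)+c\|b_n-T_ne\|\big)=\inf_{e\in E'}\big(p(e)+c\|b-e\|\big).
\]
\end{enumerate}
\end{lemma}

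\begin{proof}
A bounded sequence $(e_n)$ in $E'$ has a limit $e$ along $\U$, and $[T_ne_n]=e$. Applying this to unit vectors proves (1). In (2), the inequality $\leq$ is clear. For the reverse, choose $e_n$ attaining the $n$-th infimum up to $2^{-n}$. By (1), the sequence $(e_n)$ is bounded on a set in $\U$. The left side is then $p(e)+c\|b-e\|$, where $e=\lim_\U e_n$.
\end{proof}

\begin{hypothesis}\label{ultra-hyp}
Let $(\A_n,\Lip_n)_{n\in\N}$ be $F$-spaces of radii at most $R>0$, such that $[K_{\Lip_n}(R)]$ is totally bounded in $\Q$. For $a\in\sa{\Q}$, set:
\[
\Lip_\U(a)=\inf\Big\{\lim_\U\Lip_n(a_n):a_n\in\sa{\A_n},\ [a_n]=a\Big\}\in[0,\infty].
\]
Let $\A_\U$ be the closed complex span of the elements where $\Lip_\U$ is finite. We call $(\A_\U,\Lip_\U)$ the \emph{ultralimit} of the sequence.
\end{hypothesis}

\begin{lemma}\label{limit-lemma}
Assume Hypothesis (\ref{ultra-hyp}). The ultralimit is an $F$-space of radius at most $R$, and $K_{\Lip_\U}(t)=[K_{\Lip_n}(t)]$ for all $t>0$.
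\end{lemma}

\begin{proof}
The function $\Lip_\U$ is a seminorm on its domain and vanishes at $1$. Taking nearly optimal representatives and using the continuity of $F$, we see that its domain is a Jordan-Lie algebra on which it is $F$-quasi-Leibniz. Since $ab=a\circ b+i\{a,b\}$, the space $\A_\U$ is a unital C*-subalgebra of $\Q$. From $\osc\leq R\Lip_n$ we get $\osc\leq R\Lip_\U$. So the kernel of $\Lip_\U$ is $\R1$ and its radius is at most $R$.

Clearly $[K_{\Lip_n}(t)]\subseteq K_{\Lip_\U}(t)$. If $a\in K_{\Lip_\U}(t)$, then $sa\in[K_{\Lip_n}(t)]$ for all $s\in(0,1)$. The latter set is closed, so it contains $a$. It also lies in $\max\{1,t/R\}\,[K_{\Lip_n}(R)]$, so it is compact. Therefore $\Lip_\U$ is a lower semi-continuous Lip-norm.
\end{proof}

\begin{proposition}\label{convergence-prop}
Assume Hypothesis (\ref{ultra-hyp}). Then $\lim_\U\spr_F((\A_\U,\Lip_\U),(\A_n,\Lip_n))=0$.
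\end{proposition}

\begin{proof}
Write $K(t)=K_{\Lip_\U}(t)$ and $K_n(t)=K_{\Lip_n}(t)$. Let $0<\varepsilon\leq2R$, and choose $\theta>0$ with $2\theta<\min\{\varepsilon/2,\varepsilon^3/(18R)\}$. The set
\[
Z=K(2R)\cup\{x\circ y,\ \{x,y\}:x,y\in K(2R)\}
\]
is compact. So there is a finite dimensional subspace $E\subseteq\sa{\A_\U}$ containing $1$ such that $\dist(z,E)\leq\theta$ for all $z\in Z$. Let $(T_n)$ be a lift of $E$, and define a seminorm on $\sa{\A_\U\oplus\A_n}$ by:
\[
\sN_n(a,b)=\inf_{e\in E}\big(\|a-e\|+\|b-T_ne\|\big).
\]
We have $\sN_n(1,1)=0$ and $\sN_n(a,b)\leq\|a\|+\|b\|$.

Any sequence $(a_n)$ in $Z$ has a norm limit $a\in Z$ along $\U$. Since $\sN_n$ is $1$-Lipschitz in its first variable, Lemma (\ref{lift-lemma}) gives, for any bounded self-adjoint sequence $(b_n)$ with class $b$:
\begin{equation}\label{limit-eq}
\|a-b\|\leq\lim_\U\sN_n(a_n,b_n)\leq\|a-b\|+2\theta.
\end{equation}

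We claim that each condition of Proposition (\ref{tunnel-prop}) holds for almost all $n$. Otherwise it fails for almost all $n$, and we choose a counterexample for each such $n$. We use $a,b$ for the limits of $a_n,b_n$ as in (\ref{limit-eq}), and likewise with primes.

Counterexamples $(a_n,b_n)$ to (1) would give $|\tp(a)-\tp(b)|\geq\|a-b\|+\varepsilon$ in $\Q$, which is impossible.

For (2), suppose that $a_n\in K(R)$ has no partner. By Lemma (\ref{limit-lemma}), we have $a=[b_n]$ for some $b_n\in K_n(R)$. Then $\lim_\U\sN_n(a_n,b_n)\leq2\theta<\varepsilon/2$, a contradiction. If instead $b_n\in K_n(R)$ has no partner, the constant sequence with value $[b_n]\in K(R)$ gives the same contradiction.

For (3), let $d_n=(a_n,b_n)$ and $d_n'=(a_n',b_n')$ lie in $K(2R)\times K_n(2R)$. By (\ref{limit-eq}):
\begin{align*}
\lim_\U\sN_n(d_n\diamond d_n')&\leq\|a\diamond a'-b\diamond b'\|+2\theta\\
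&\leq\|a\|\,\|a'-b'\|+\|b'\|\,\|a-b\|+2\theta\\
&\leq\lim_\U\big(\|d_n\|\sN_n(d_n')+\|d_n'\|\sN_n(d_n)\big)+2\theta.
\end{align*}
As $2\theta<\varepsilon^3/(18R)$, these pairs cannot violate (3) for almost all $n$.

Thus $\spr_F((\A_\U,\Lip_\U),(\A_n,\Lip_n))\leq2\varepsilon$ for almost all $n$.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{compact-thm}
Let $\mathcal C$ be a class of $F$-spaces, for instance of Leibniz quantum compact metric spaces. The following are equivalent:
\begin{enumerate}
\item $\mathcal C$ is totally bounded for $\dpr_F$;
\item $\mathcal C$ is totally bounded for $\dist_q$;
\item the spaces $(\St(\A),\mk{\Lip})$, for $(\A,\Lip)\in\mathcal C$, have uniformly bounded diameters, and for each $\varepsilon>0$ there is $G(\varepsilon)\in\N$ such that each of them has an $\varepsilon$-dense subset with at most $G(\varepsilon)$ points;
\item for every sequence $(\A_n,\Lip_n)_{n\in\N}$ in $\mathcal C$ there is an $F$-space $(\A,\Lip)$ such that $\spr_F((\A_n,\Lip_n),(\A,\Lip))$ tends to $0$ along a subsequence;
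\item $\mathcal C$ has compact closure for $\dpr_F$.
\end{enumerate}
In that case, every sequence in $\mathcal C$ satisfies Hypothesis (\ref{ultra-hyp}) for every free ultrafilter.
\end{theorem}

\begin{proof}
Since $\dist_q\leq\dpr_F\leq\spr_F$, we have (4)$\Rightarrow$(5)$\Rightarrow$(1)$\Rightarrow$(2). Under (2), the state spaces form a totally bounded class for the Gromov-Hausdorff distance, which gives (3).

Assume (3), and let $R>0$ bound the radii. Let $(\A,\Lip)\in\mathcal C$ and $\varepsilon>0$. Choose an $\varepsilon$-dense set of at most $G(\varepsilon)$ states, and cut $[-R,R]$ into $\lceil2R/\varepsilon\rceil$ intervals of length at most $\varepsilon$. If each chosen state sends $a,b\in K_\Lip(R)$ to a common interval, then $\|a-b\|\leq3\varepsilon$. So $K_\Lip(R)$ is a union of at most $\lceil2R/\varepsilon\rceil^{G(\varepsilon)}$ sets of diameter at most $3\varepsilon$. This bound passes to ultraproducts. Hence every sequence in $\mathcal C$ satisfies Hypothesis (\ref{ultra-hyp}), and (4) follows from Proposition (\ref{convergence-prop}).
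\end{proof}

We did not use the completeness theorem \cite[Theorem 6.27]{LatD}. It is contained in the following corollary.

\begin{corollary}\label{polish-cor}
The metric $\dpr_F$ is complete and separable. The map sending an $F$-space to its state space is a proper map into the classical Gromov-Hausdorff space. Convergence for $\dpr_F$ is equivalent to convergence for $\spr_F$.
\end{corollary}

\begin{proof}
A Cauchy sequence is totally bounded, so it has a convergent subsequence and therefore converges. If a sequence converges for $\dpr_F$, then by (4) each of its subsequences has a further subsequence converging for $\spr_F$, necessarily to the same limit. This proves the last assertion.

The state space map is $1$-Lipschitz. The preimage of a compact set is closed and satisfies (3), so it is compact. A proper map between metric spaces is closed and has compact fibers, so its domain is Lindel\"of whenever its target is. The Gromov-Hausdorff space is separable, and hence so is the space of $F$-spaces.
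\end{proof}

\section{Comparison with Other Metrics}

We begin with the quantum propinquity, whose definition we recall from \cite{LatQ} (see also \cite[Section 1]{AL17}).

\begin{definition}
A \emph{bridge} between $F$-spaces $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ consists of a unital C*-algebra $\mathfrak E$, unital *-monomorphisms $\sigma:\A\to\mathfrak E$ and $\rho:\B\to\mathfrak E$, and $\omega\in\mathfrak E$ such that
\[
\St_1(\omega)=\{\varphi\in\St(\mathfrak E):\varphi(\omega x)=\varphi(x\omega)=\varphi(x)\text{ for all }x\in\mathfrak E\}
\]
is not empty. Its \emph{reach} is the Hausdorff distance in norm between $\{\sigma(a)\omega:\Lip_\A(a)\leq1\}$ and $\{\omega\rho(b):\Lip_\B(b)\leq1\}$. Its \emph{height} is the larger of
\[
\Haus_{\mk{\Lip_\A}}(\St(\A),\sigma^\ast\St_1(\omega))\quad\text{and}\quad\Haus_{\mk{\Lip_\B}}(\St(\B),\rho^\ast\St_1(\omega)).
\]
Its \emph{length} is the larger of its reach and its height. The \emph{quantum propinquity} $\qpr_F$ is the infimum of the total lengths of finite chains of bridges between $F$-spaces.
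\end{definition}

A tunnel can be crossed with two bridges, by stopping at its middle space.

\begin{lemma}\label{bridge-lemma}
Let $(\D,\Lip)$ and $(\A,\Lip_\A)$ be $F$-spaces, and let $\pi:\D\to\A$ be a unital *-epimorphism for which $\Lip_\A$ is the quotient of $\Lip$. There is a bridge between them of length $\Haus_{\mk{\Lip}}(\St(\D),\pi^\ast\St(\A))$.
\end{lemma}

\begin{proof}
Let $\mathfrak E=\A\oplus(\D\otimes_{\min}\A)$, and set:
\[
\sigma(d)=(\pi(d),d\otimes1),\qquad\rho(a)=(a,1\otimes a),\qquad\omega=(1,0).
\]
Both maps are unital *-monomorphisms, and $\|\sigma(d)\omega-\omega\rho(a)\|=\|\pi(d)-a\|$. As $\pi$ maps the unit ball of $\Lip$ onto a dense subset of the unit ball of $\Lip_\A$, the reach is zero. The set $\St_1(\omega)$ consists of the states which factor through the first summand. So $\rho^\ast\St_1(\omega)=\St(\A)$ and $\sigma^\ast\St_1(\omega)=\pi^\ast\St(\A)$, which gives the height.
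\end{proof}

\begin{theorem}\label{bridge-thm}
We have $\frac12\dpr_F\leq\qpr_F\leq4\dpr_F$. In particular, the quantum propinquity on the class of all $F$-spaces is complete and separable, and Theorem (\ref{compact-thm}) holds for it.
\end{theorem}

\begin{proof}
In the Leibniz case, the first inequality is \cite[Theorem 5.5]{LatD}. The tunnel attached there to a bridge has as its Lip-norm the maximum of $\Lip_\A$, $\Lip_\B$ and a multiple of the Leibniz seminorm $\|\sigma(a)\omega-\omega\rho(b)\|$. It is therefore an $F$-tunnel when both ends are $F$-spaces, and the inequality holds for all $F$.

Let $(\D,\Lip,\pi_\A,\pi_\B)$ be an $F$-tunnel of length $\lambda$. The states within $\lambda$ of $S_\A$ form a closed convex set containing $S_\A$ and $S_\B$. By the definition of depth, every state of $\D$ is then within $2\lambda$ of $S_\A$, and likewise of $S_\B$. Lemma (\ref{bridge-lemma}) gives bridges from $\D$ to $\A$ and to $\B$, each of length at most $2\lambda$. So $\qpr_F((\A,\Lip_\A),(\B,\Lip_\B))\leq4\lambda$. Summing along chains of tunnels proves the second inequality.
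\end{proof}

We turn to the distances of Li and Kerr, and first recall what we use about them.

For two spaces of radii at most $R$, Li's distance $\dist^R_{cq}$ is the infimum of the Hausdorff distances between their sets of triples $\{(x,y,xy):x,y\in K_\Lip(R)\}$. The infimum runs over linear isometric embeddings of both algebras into a complex normed space $V$, and $V^3$ has the maximum norm. On spaces of radii at most $R$, this is a metric which induces the topology of Li's C*-algebraic distance $\dist_{cq}$. Moreover, convergence for $\dist_{cq}$ implies convergence for $\dist_q$; see \cite[Theorem 3.15]{Li03} and \cite[Theorem 1.1]{Li06}.

Kerr's complete distance $\dist_s$ dominates $\dist_q$. By \cite[Theorem 3.7]{KL09}, it is the infimum of the Hausdorff distances between the unit balls of the two Lip-norms, over unital complete order embeddings into a common operator system.

\begin{theorem}\label{Li-thm}
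On the class of $F$-spaces, $\dpr_F$ and $\dist_{cq}$ induce the same topology, and convergence for $\dist_s$ implies convergence for $\dpr_F$.
\end{theorem}

\begin{proof}
We first show that, under Hypothesis (\ref{ultra-hyp}), the sequence converges along $\U$ to its ultralimit for $\dist_{cq}^R$. Let $0<\theta<1$. Let $Z$ be the compact set of all $x$ and $xy$ with $x,y\in K_{\Lip_\U}(R)$. Choose a finite dimensional $E\subseteq\sa{\A_\U}$ containing $1$ with $\dist(z,E+iE)\leq\theta$ on $Z$, and a lift $(T_n)$. On $\A_\U\oplus\A_n$, set:
\[
\|(a,b)\|_n=\inf_{e\in E+iE}\big(\|a-e\|+\theta\|e\|+\|b+T_ne\|\big).
\]
By Lemma (\ref{lift-lemma})(1), for almost all $n$ this seminorm restricts to the given norm on each summand. Its quotient by its kernel is then an admissible space $V$. By Lemma (\ref{lift-lemma})(2), for $z=[z_n]\in Z$ we have:
\[
\lim_\U\|(z,-z_n)\|_n\leq2\theta+\theta(\|z\|+\theta)\leq\theta(3+R+R^2).
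\]
By Lemma (\ref{limit-lemma}), the triples of $\A_\U$ form a compact set and are exactly the classes of sequences of triples of the $\A_n$. So the limit along $\U$ of the Hausdorff distances is at most $\theta(3+R+R^2)$. Since $\theta$ is arbitrary, our claim follows.

Now let $(\A_n,\Lip_n)$ converge to an $F$-space $(\A,\Lip)$ for one of $\dpr_F$, $\dist_{cq}$ and $\dist_s$. It converges for $\dist_q$, so by Theorem (\ref{compact-thm}) it satisfies Hypothesis (\ref{ultra-hyp}) for every $\U$. Along each $\U$, it thus converges to its ultralimit for both $\dpr_F$ and $\dist_{cq}$. It suffices to show that every ultralimit is $(\A,\Lip)$. For the first two metrics, this is the uniqueness of limits.

For $\dist_s$, choose unital complete order embeddings of $\A_n$ and $\A$ into some $\mathscr B(\mathscr H_n)$, such that the Hausdorff distance between the unit balls of $\Lip_n$ and $\Lip$ tends to $0$. They induce unital complete isometries of $\A_\U$ and $\A$ into the ultraproduct of the $\mathscr B(\mathscr H_n)$. By Lemma (\ref{limit-lemma}) and the compactness of the sets $K_\Lip(t)$, the unit balls of $\Lip_\U$ and $\Lip$ have the same image. We obtain a unital complete isometry from $\A_\U$ onto $\A$ which preserves the Lip-norms. A surjective unital complete isometry between C*-algebras is a *-isomorphism, so the proof is complete.
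\end{proof}

\section{Matrix Approximations}

A separable unital C*-algebra is MF, in the sense of Blackadar and Kirchberg \cite{BK97}, if and only if it embeds unitally into an ultraproduct of full matrix algebras. We show that this property governs approximation by matrix algebras for the following Lip-norms.

\begin{definition}
A $(C,D)$-space $(\A,\Lip)$ is \emph{regular} when $\Lip$ is the pointwise supremum of a family of norm continuous $(C,D)$-quasi-Leibniz seminorms on $\sa{\A}$.
\end{definition}

\begin{example}\label{regular-ex}
If $\alpha,\beta$ are unital *-morphisms from $\A$ to a C*-algebra, then $a\mapsto\|\alpha(a)-\beta(a)\|$ is a continuous Leibniz seminorm. So compact metric spaces and ergodic actions of compact groups \cite{Rieffel98} give regular Leibniz spaces. The same is true when the Lip-norm is the commutator seminorm, on its maximal domain, of a spectral triple with Dirac operator $\mathcal D$. Indeed, by \cite[Proposition 3.2.55]{BR87}:
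\[
\|[\mathcal D,a]\|=\sup_{t\neq0}|t|^{-1}\big\|e^{it\mathcal D}ae^{-it\mathcal D}-a\big\|.
\]
\end{example}

For most constants, regularity is automatic. The proof uses the $K$-functional of interpolation theory.

\begin{proposition}\label{regular-prop}
If $D>0$ or $C\geq\frac32$, then every $(C,D)$-space $(\A,\Lip)$ is regular.
\end{proposition}

\begin{proof}
For $\varepsilon>0$ and $b\in\sa{\A}$, set:
\[
\sP_\varepsilon(b)=\inf_a\Big(\Lip(a)+\frac{\|b-a\|}{\varepsilon}\Big),\qquad \sP'_\varepsilon(b)=\inf_a\ \max\Big\{\Lip(a),\frac{\|b-a\|}{\varepsilon}\Big\}.
\]
These are continuous seminorms. By lower semi-continuity, both increase to $\Lip$ as $\varepsilon$ decreases to $0$.

Assume $D>0$, and let $\varepsilon\leq D/C$. Given $b$, and $a$ in the domain of $\Lip$, put $l=\Lip(a)$ and $t=\|b-a\|/\varepsilon$, and use the same notation with primes. Then:
\begin{align*}
\Lip(a\diamond a')&\leq C(\|b\|l'+\|b'\|l)+C\varepsilon(tl'+t'l)+Dll',\\
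\varepsilon^{-1}\|b\diamond b'-a\diamond a'\|&\leq\|b\|t'+\|b'\|t+\varepsilon tt'.
\end{align*}
The sum of the right sides is at most $C\big(\|b\|(l'+t')+\|b'\|(l+t)\big)+D(l+t)(l'+t')$. So $\sP_\varepsilon$ is $(C,D)$-quasi-Leibniz.

Assume $D=0$ and $C\geq\frac32$. Let $\sP'_\varepsilon(b),\sP'_\varepsilon(b')<1$, and choose $a,a'$ with $l,t,l',t'\leq1$. Put $s=\|b\|+\|b'\|$ and $u=s/(s+2\varepsilon)$. The two estimates above give $\Lip(u\,a\diamond a')\leq Cs$ and:
\[
\|b\diamond b'-u\,a\diamond a'\|\leq(1-u)\frac{s^2}{4}+u\varepsilon(s+\varepsilon)=\varepsilon s\,\frac{\frac32s+\varepsilon}{s+2\varepsilon}\leq C\varepsilon s.
\]
Thus $\sP'_\varepsilon(b\diamond b')\leq Cs$. By homogeneity, $\sP'_\varepsilon$ is $(C,0)$-quasi-Leibniz.
\end{proof}

We build the approximations in two steps. The first produces Leibniz Lip-norms on matrix algebras whose ultralimit has the correct C*-algebra. It uses a theorem of Rieffel \cite[Section 3]{Rieffel11}: if $\A$ is a C*-subalgebra of a unital C*-algebra $\Q$ and contains its unit, then for all $x,y\in\Q$:
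\begin{equation}\label{Rieffel-eq}
\dist(xy,\A)\leq\|x\|\dist(y,\A)+\|y\|\dist(x,\A).
\end{equation}

\begin{lemma}\label{hull-lemma}
Let $\Q$ be the ultraproduct of full matrix algebras $\B_n$, and let $\A\subseteq\Q$ be a C*-subalgebra containing $1$. Let $(f_j)$ be a sequence with dense span in $\sa{\A}$ and tending to $0$, and let $R\geq\sup_j\|f_j\|$. There are Leibniz Lip-norms $\sJ_n$ on $\B_n$ which satisfy Hypothesis (\ref{ultra-hyp}) for this $R$, and whose ultralimit has the form $(\A,\sJ)$ with $\sJ(f_j)\leq1$ for all $j$.
\end{lemma}

\begin{proof}
Write $f_j=[f_{j,n}]$ with $f_{j,n}$ self-adjoint and $\|f_{j,n}\|\leq\|f_j\|$. Set:
\[
X_n=\{\pm f_{j,n}:j\in\N\}\cup\{x\in\sa{\B_n}:\|x\|\leq R/(n+1)\}.
\]
A sequence of indices is either constant on a set in $\U$ or tends to $\infty$ along $\U$. So every element of $[X_n]$ is $0$ or some $\pm f_j$, and $[X_n]\subseteq\A$.

For nonzero centered $x,y$, we call $(x\diamond y)/(\|x\|+\|y\|)$ a \emph{reduced product} of $x$ and $y$. Its norm is at most $\min\{\|x\|,\|y\|\}$. Let $\Gamma_n$ be the smallest closed convex symmetric subset of $\sa{\B_n}$ which contains $X_n$, is invariant under adding scalars, and is closed under reduced products. Let $\sJ_n$ be its Minkowski functional.

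The set $\{\osc\leq R\}$ has all these properties, so $\osc/R\leq\sJ_n\leq(n+1)\osc/R$. Thus $\sJ_n$ is a Lip-norm of radius at most $R$. It is Leibniz by Lemma (\ref{center-lemma}).

Let $Y_n\subseteq K_{\sJ_n}(R)$ be the union of $X_n$ and of the set of reduced products of elements of $\Gamma_n$. The closed convex hull of $Y_n+\R1$ lies in $\Gamma_n$ and has the defining properties of $\Gamma_n$, so it equals $\Gamma_n$. Consequently, a seminorm vanishing at $1$ has the same supremum on $Y_n$ as on $\Gamma_n$. Put $K=[K_{\sJ_n}(R)]$ and $Y=[Y_n]$.

Let $E_1\subseteq E_2\subseteq\cdots$ be finite dimensional subspaces containing $1$, with dense union in $\sa{\A}$. Let $(T_{k,n})_n$ be a lift of $E_k$. Fix $\kappa>0$, and define seminorms on $\sa{\B_n}$ and on $\sa{\Q}$ by:
\[
h_{k,n}=\dist(\cdot,T_{k,n}E_k)+\kappa\,\osc,\qquad h_k=\dist(\cdot,E_k)+\kappa\,\osc.
\]
By Lemma (\ref{lift-lemma}), $h_k([x_n])=\lim_\U h_{k,n}(x_n)$. Therefore $\sup_Kh_k=\sup_Yh_k$. These suprema decrease to some $\alpha$, while $h_k$ decreases pointwise to $h=\dist(\cdot,\A)+\kappa\,\osc$. So $h\leq\alpha$ on $K$, and Lemma (\ref{diagonal-lemma}) gives $z\in Y$ with $h(z)\geq\alpha$.

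We claim that $z\in\A$. If not, then $z$ is nonzero and does not lie in $[X_n]$. So it is the class of a sequence whose terms are, for almost all $n$, reduced products of the same kind of some $x_n,y_n\in\Gamma_n$. The classes $x=[x_n]$ and $y=[y_n]$ are centered elements of $K$, with norms $r,r'\geq\|z\|>0$, and $z=(x\diamond y)/(r+r')$. By (\ref{Rieffel-eq}):
\begin{align*}
(r+r')h(z)&\leq r\,\dist(y,\A)+r'\dist(x,\A)+\kappa rr'\\
&=r\,h(y)+r'h(x)-\kappa rr'<(r+r')\alpha.
\end{align*}
This contradiction proves the claim. Hence $\alpha\leq\kappa\,\osc(z)\leq\kappa R$.

So for each $\kappa>0$, the bounded set $K$ lies within $2\kappa R$ of some $E_k$. It is thus totally bounded and contained in $\A$. As it contains every $f_j$, the ultralimit has C*-algebra $\A$ by Lemma (\ref{limit-lemma}).
\end{proof}

The second step uses Lemma (\ref{absorb-lemma}) to enlarge the Lip-norms $\sJ_n$, so that their ultralimit comes close to a prescribed Lip-norm.

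\begin{theorem}\label{MF-thm}
Let $(\A,\Lip)$ be a $(C,D)$-space. If $D=0$ and $C<\frac32$, assume that it is regular. The following are equivalent:
\begin{enumerate}
\item $(\A,\Lip)$ is a limit for $\dpr_{(C,D)}$ of $(C,D)$-spaces over full matrix algebras;
\item $(\A,\Lip)$ is a limit for $\dpr_{(C,D)}$ of finite dimensional $(C,D)$-spaces;
\item $\A$ is MF.
\end{enumerate}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold without regularity.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Under (2), Theorem (\ref{compact-thm}) and Proposition (\ref{convergence-prop}) identify $(\A,\Lip)$ with an ultralimit of finite dimensional spaces. Each finite dimensional C*-algebra embeds unitally into a full matrix algebra, so $\A$ is MF.

Assume (3), and view $\A$ as a unital C*-subalgebra of an ultraproduct of full matrix algebras $\B_n$. Let $R_0>0$ bound the radius of $\Lip$. By a theorem of Grothendieck \cite[Proposition 1.e.2]{LT77}, the compact set $K_\Lip(R_0)$ lies in the closed convex hull of a sequence $(f_j)$ tending to $0$ in $\sa{\A}$. This sequence has dense span. Apply Lemma (\ref{hull-lemma}) with $R=\max\{R_0,\sup_j\|f_j\|\}$. The unit ball of $\sJ$ contains $K_\Lip(R_0)+\R1$, so $\sJ\leq\Lip$.

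Fix $0<\delta\leq R$. The continuous $(C,D)$-quasi-Leibniz seminorms $\sP\leq\Lip$ form a family closed under finite maxima. Its supremum is $\Lip$, by assumption or by Proposition (\ref{regular-prop}). So the compact sets $K_\sJ(R)\cap\{\sP\leq1\}$ are directed downward, with intersection $K_\Lip(R)$. We may thus fix $\sP$ such that:
\begin{equation}\label{P-eq}
x\in K_\sJ(R)\text{ and }\sP(x)\leq1\quad\Longrightarrow\quad\dist(x,K_\Lip(R))\leq\delta.
\end{equation}

Choose $c>0$ with $\sP\leq c\,\osc$. Let $\kappa=\delta/(2R^2)$, and choose $\theta>0$ with:
\[
2c\theta<\min\Big\{\frac{\kappa}{(c+\kappa)^2},\frac{\delta}{2R}\Big\}.
\]
Let $Z$ be the compact set of all $x$, $x\circ y$ and $\{x,y\}$ with $x,y\in K_\sJ(R)$. Choose a finite dimensional $E\subseteq\sa{\A}$ containing $1$ with $\dist(z,E)\leq\theta$ on $Z$, and a lift $(T_n)$. For $x\in\sa{\B_n}$, set:
\[
\sN_n(x)=\inf_{e\in E}\big(\sP(e)+c\|x-T_ne\|\big),\qquad\Lip_n(x)=\max\{\sJ_n(x),\ \sN_n(x)+\kappa\,\osc(x)\}.
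\]
Then $\sN_n\leq c\,\osc$. By Lemma (\ref{lift-lemma}), whenever $z=[z_n]\in Z$:
\begin{equation}\label{PN-eq}
\sP(z)\leq\lim_\U\sN_n(z_n)\leq\sP(z)+2c\theta.
\end{equation}

Let $x_n,y_n$ be centered with $\Lip_n(x_n),\Lip_n(y_n)\leq1$. Their classes $x,y$ lie in $K_\sJ(R)$, and $\sP(x),\sP(y)\leq1$ by (\ref{PN-eq}). Using (\ref{PN-eq}) again and the quasi-Leibniz inequality for $\sP$, we get:
\[
\lim_\U\sN_n(x_n\diamond y_n)\leq C\lim_\U\big(\|x_n\|\sN_n(y_n)+\|y_n\|\sN_n(x_n)\big)+D+2c\theta.
\]
As this holds for all such sequences, $\sN_n$ satisfies (\ref{defect-eq}) for almost all $n$. For these $n$, Lemma (\ref{absorb-lemma}) with $\sM=\sJ_n$ shows that $(\B_n,\Lip_n)$ is a $(C,D)$-space. For the remaining $n$, we replace $\Lip_n$ by $\sJ_n$.

Since $\Lip_n\geq\sJ_n$, Hypothesis (\ref{ultra-hyp}) holds for $(\B_n,\Lip_n)$. Put $K'=[K_{\Lip_n}(R)]$. By (\ref{PN-eq}), we have $K'\subseteq K_\sJ(R)\cap\{\sP\leq1\}$, so $K'$ lies within $\delta$ of $K_\Lip(R)$ by (\ref{P-eq}).

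Conversely, let $a\in K_\Lip(R)$, and write $a=[a_n]$ with $a_n\in K_{\sJ_n}(R)$. Then:
\[
\lim_\U\Lip_n(a_n)\leq1+2c\theta+\kappa R<1+\delta/R.
\]
So $(1+\delta/R)^{-1}a$ belongs to $K'$, and it is within $\delta$ of $a$.

The ultralimit of $(\B_n,\Lip_n)$ therefore has the form $(\A,\Lip')$, with $K_{\Lip'}(R)=K'$. By Corollary (\ref{same-cor}), it is within $4\delta$ of $(\A,\Lip)$. By Proposition (\ref{convergence-prop}), $\dpr_{(C,D)}((\B_n,\Lip_n),(\A,\Lip))\leq5\delta$ for almost all $n$. This proves (1).
\end{proof}

If the Lip-norm is not prescribed, no regularity assumption is needed.

\begin{corollary}\label{MF-cor}
A unital C*-algebra underlies a limit, for the Leibniz dual propinquity, of full matrix algebras with Leibniz Lip-norms if and only if it is separable and MF.
\end{corollary}

\begin{proof}
Necessity is part of Theorem (\ref{MF-thm}). For sufficiency, apply Lemma (\ref{hull-lemma}) to any sequence tending to $0$ with dense span in the self-adjoint part, and then Proposition (\ref{convergence-prop}).
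\end{proof}

\begin{example}
Every compact metric space is a limit of full matrix algebras with Leibniz Lip-norms. The approximants of \cite{AL17} are $(2,0)$-quasi-Leibniz. The same conclusion holds for the reduced C*-algebra of the free group $\mathbb F_2$ with the Lip-norm of the word length spectral triple \cite{OR05}. This algebra is MF by \cite{HT05}, although it is neither nuclear nor quasidiagonal.
\end{example}

\begin{example}\label{free-ex}
The full C*-algebra of $\mathbb F_2$ is residually finite dimensional \cite{Choi80}, hence MF, and it is not exact \cite{Wassermann76}. By Corollary (\ref{MF-cor}), it underlies a limit of Leibniz matrix algebras for the propinquity. A limit of matrix algebras for $\dist_s$ is $1$-exact \cite[Section 5]{KL09}. So on Leibniz spaces, the topology of $\dist_s$ is strictly finer than that of the propinquity.
\end{example}

\begin{remark}
We do not know whether every $(C,0)$-space with $1\leq C<\frac32$ is regular, nor whether Theorem (\ref{MF-thm}) holds without regularity in that range. Thus the question of \cite{LatC} on exact Leibniz approximants is answered here for regular Lip-norms, including all those of Example (\ref{regular-ex}), but not for arbitrary ones. For an arbitrary Leibniz Lip-norm on an MF algebra, Theorem (\ref{MF-thm}) gives $(1,D)$-quasi-Leibniz approximants for each $D>0$.
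\end{remark}

\end{document}
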